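\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Var}{\mathsf V}
\newcommand{\EE}{\mathcal E}
\newcommand{\UU}{\mathcal U}
\newcommand{\cont}{\operatorname{c}}
\newcommand{\sd}{\mathbin{\triangle}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title[Finite algebras whose varieties contain $S_7$]{Finite algebras whose
varieties contain $S_7$: no finite basis and no first-order definition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mathcal N$ be the nil subvariety of the variety generated by the
three-element flat semiring $S_7$, and let $A$ be an arbitrary finite
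algebra with two binary operations. We prove that every variety between
$\mathcal N$ and $\Var(A)$ has infinite axiomatic rank, and that no
first-order sentence, even with counting quantifiers, defines its finite
members among finite algebras. Yue and Shao obtained the first conclusion
when $A$ is an additively idempotent semiring. Both conclusions fail if
$\mathcal N$ is replaced by a proper subvariety, and the second fails if
transitive closure is added to the logic.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Except in Section~\ref{sec:constants}, an \emph{algebra} is a nonempty set
with two binary operations $+$ and $\cdot$, subject to no laws. It is an
\emph{additively idempotent semiring} (\emph{ai-semiring}) if $+$ is a
semilattice operation, $\cdot$ is associative, and both distributive laws
hold. The variety generated by an algebra $A$ is denoted by $\Var(A)$.

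A variety is \emph{finitely based} if finitely many identities define it.
It has \emph{infinite axiomatic rank} if no set of identities in a bounded
number of variables defines it. A finite basis is in particular a
first-order sentence that decides which finite algebras belong to the
variety. Such a sentence can exist without a finite basis: Ham and
Jackson~\cite{HJ} found nonfinitely based varieties, generated by finite
algebras, whose finite members are first-order definable among finite
algebras. Excluding a first-order definition is therefore a stronger
conclusion than excluding a finite basis.

An ai-semiring is \emph{flat} if it has a multiplicative zero $0$ and
$x+y=0$ whenever $x\ne y$. We are concerned with the flat semiring $S_7$
given by
\[
\begin{array}{c|ccc}
 +&1&a&0\\\hline
 1&1&0&0\\
 a&0&a&0\\
 0&0&0&0
\end{array}
\qquad
\begin{array}{c|ccc}
 \cdot&1&a&0\\\hline
 1&1&a&0\\
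 a&a&0&0\\
 0&0&0&0
\end{array}.
\]
Jackson, Ren and Zhao~\cite{JRZ} showed that $S_7$ is nonfinitely based and
that membership in $\Var(S_7)$ is NP-hard. Gao, Jackson, Ren and
Zhao~\cite{GJRZ} carried the first result to several larger varieties, and
studied the subvariety $\mathcal N$ of $\Var(S_7)$ defined by
$x^2y\approx x^2$.

The question whether every finite ai-semiring $A$ with $S_7\in\Var(A)$ is
nonfinitely based was recently answered affirmatively by Yue and
Shao~\cite{YS} and by Wang, Yin and Wang~\cite{WYW}. Thus $S_7$ is
\emph{strongly nonfinitely based} among ai-semirings. In the sharper form
of \cite[Theorem~1.1]{YS}, every variety between $\mathcal N$ and $\Var(A)$
has infinite axiomatic rank. Both proofs use the ai-semiring laws in $A$,
and both concern definitions by identities. Some nonidempotent semirings
of order four containing $S_7$ are treated in~\cite{WWYW}.

We remove all assumptions on the operations of $A$, and we allow arbitrary
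first-order sentences that need only be correct on finite algebras. In
fact we allow \emph{counting sentences}. These may use, for every set $K$
of nonnegative integers, the quantifier ``the number of $x$ such that
\dots\ belongs to $K$''. The \emph{quantifier rank} of a formula is the
greatest depth of nesting of its quantifiers.

\begin{theorem}\label{thm:main}
Let $A$ be a finite algebra and let $n\ge1$. There are finite commutative
flat semirings $B_0$ and $B_1$, multiplicatively nilpotent and satisfying
$x^2\approx y^2$, such that
\begin{enumerate}[$(1)$]
\item $B_1\in\mathcal N$;
\item $B_0\notin\Var(A)$;
\item every subsemiring of $B_0$ with at most $n$ generators embeds in $B_1$;
\item $B_0$ and $B_1$ satisfy the same counting sentences of quantifier
rank at most $n$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
Let $A$ be a finite algebra and let $\mathcal W$ be a variety with
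$\mathcal N\subseteq\mathcal W\subseteq\Var(A)$. Then $\mathcal W$ has
infinite axiomatic rank, and no counting sentence defines membership in
$\mathcal W$ among finite algebras, or even among finite commutative flat
semirings. This applies to $\mathcal W=\Var(A)$ whenever $S_7\in\Var(A)$.
In particular, $S_7$ is strongly nonfinitely based among all algebras of
its signature.
\end{corollary}

\begin{proof}
For each $n$ we have $B_1\in\mathcal W$ and $B_0\notin\mathcal W$. By (3),
$B_0$ satisfies the identities of $\mathcal W$ in at most $n$ variables.
By (4), no counting sentence of rank at most $n$ distinguishes $B_0$
from $B_1$.
\end{proof}

When $A$ is an ai-semiring, parts (1)--(3) recover
\cite[Theorem~1.1]{YS}. Three natural strengthenings of
Corollary~\ref{cor:main} are false. The lower endpoint cannot be replaced
by any proper subvariety of $\mathcal N$ (Proposition~\ref{prop:lower}).
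The upper endpoint cannot be an arbitrary locally finite variety, since the
commutative ai-semirings with $x^2\approx x^3$ form such a variety, which is
finitely based and contains $S_7$ \cite[Proposition~9.6]{YS}. Finally,
transitive closure cannot be added to the logic
(Proposition~\ref{prop:tc}). The last example has a polynomial-time
membership problem. So, unless $\mathrm P=\mathrm{NP}$, the hardness result
of~\cite{JRZ} does not pass to all finitely generated varieties
containing $S_7$.

Like the semirings of~\cite{YS}, ours are built from a hypergraph with large
edges and small intersections. We attach labels to the vertices, subject to
parity conditions, and obtain one semiring for each total parity. Hiding a
parity from first-order logic is the idea of Cai, F\"urer and
Immerman~\cite{CFI}, and our use of it is close in spirit to Rossman's proof
of the finite homomorphism preservation theorem~\cite{Rossman}. Those
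constructions yield relational structures. The main task here is to obtain
an associative multiplication, in which one element may stand for
arbitrarily many vertices, and to place the whole odd semiring in
$\mathcal N$. The even semiring fails an inequality of the form used
in~\cite{YS,WYW}. We obtain the necessary hypergraph explicitly, without
semilinear sets or random choices, and convert the inequality into an
identity of the arbitrary algebra $A$.

Section~\ref{sec:preliminaries} gives criteria for membership in
$\mathcal N$ and for logical equivalence. The two semirings are defined in
Section~\ref{sec:construction} and analysed in Sections~\ref{sec:odd}
and~\ref{sec:comparison}. Section~\ref{sec:hypergraph} constructs the
hypergraph, Section~\ref{sec:separation} the separating identity, and
Section~\ref{sec:conclusion} completes the proof of
Theorem~\ref{thm:main}. Section~\ref{sec:further} contains a transfer
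principle and the limits of the theorem. Constants are added in
Section~\ref{sec:constants}.

\section{Preliminaries}\label{sec:preliminaries}

In an ai-semiring, $x\le y$ means $x+y=y$. Modulo the ai-semiring laws,
every term is a \emph{polynomial}, that is, a nonempty sum of nonempty
words, and every identity is equivalent to finitely many inequalities
$q\le u$ with $q$ a word and $u$ a polynomial. The set of variables of $u$
is $\cont(u)$. In an arbitrary algebra, words are always bracketed from the
left, so that $x_1x_2x_3$ means $(x_1x_2)x_3$.

\subsection{Closed families}

Let $X$ be a finite set and let $\mathcal B$ be a nonempty family of
nonempty subsets of $X$, called \emph{blocks}. A \emph{transversal} is a
subset of $X$ that meets each block exactly once. For a finite multiset $Y$
over $X$ and a set $Z\subseteq X$, the number $|Y\cap Z|$ is counted with
multiplicities, and $\uplus$ denotes the sum of multisets. Call
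$\mathcal B$ \emph{closed} if every finite multiset that meets each
transversal exactly once is a block. A closed family has a transversal,
because the empty multiset is not a block. For a subset $Y$ of a block, let
$\langle Y\rangle$ be the set of transversals that meet $Y$.

The next lemma uses the method of \cite[Proposition~2.6]{JRZ}; related
constructions appear in~\cite{GJRZ}.

\begin{lemma}\label{lem:closed}
Let $\mathcal B$ be closed. Take the sets $\langle Y\rangle$, for nonempty
subsets $Y$ of blocks, together with a new element $0$. Put
$\langle Y\rangle\langle Y'\rangle=\langle Y\cup Y'\rangle$ whenever $Y$
and $Y'$ are disjoint nonempty subsets of one block, and let every product
not of this form be $0$. This multiplication is well defined. With flat
addition it gives a member of $\mathcal N$ in which every square is $0$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of transversals. For a finite multiset $Y$ define
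$g_Y\in S_7^\Omega$ by $g_Y(Z)=a^{|Y\cap Z|}$. Then
$g_Yg_{Y'}=g_{Y\uplus Y'}$, and $g_Y$ is the constant tuple $\mathbf a$ if
and only if $Y$ is a block. The nonempty sums of tuples $g_Y$ with
$Y\ne\varnothing$ form a subsemiring $G$. Let $D$ consist of those $g_Y$
for which $Y$ is a nonempty subset of a block. Such a tuple has entry $a$
on $\langle Y\rangle$ and entry $1$ elsewhere.

A sum of tuples has a zero entry unless all its summands coincide. Hence
$x+y\in D$ implies $x=y\in D$. Suppose that $x,y\in G$ and $xy\in D$.
Neither factor has a zero entry, so $x=g_Y$ and $y=g_{Y'}$ for nonempty
multisets $Y,Y'$. Since $xy\in D$, there is a set $Y''$, possibly empty,
with $xyg_{Y''}=\mathbf a$. Thus $Y\uplus Y'\uplus Y''$ is a block. It
follows that $Y$ and $Y'$ are disjoint subsets of one block and that
$x,y\in D$. No square lies in $D$, since for $x=y$ we could have chosen
$Y=Y'$.

Consequently, collapsing $G\setminus D$ to one element $0$ defines a
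congruence, and the quotient is the algebra described. It lies in
$\Var(S_7)$ and satisfies $x^2y\approx x^2$.
\end{proof}

\subsection{Counting sentences}

We use the following form of Hella's bijective game~\cite{Hella}.

\begin{lemma}\label{lem:game}
Let $C_0,C_1$ be finite algebras. Suppose that a tuple $\bar b'\in C_1^j$
is assigned to every $\bar b\in C_0^j$, $0\le j\le n$, so that
\begin{enumerate}[$(1)$]
\item $\bar b$ and $\bar b'$ satisfy the same equations;
\item if $j<n$, there is a bijection $f_{\bar b}\colon C_0\to C_1$ with
$(\bar b,c)'=(\bar b',f_{\bar b}(c))$ for all $c\in C_0$.
\end{enumerate}
Then $C_0$ and $C_1$ satisfy the same counting sentences of rank at most $n$.
\end{lemma}

\begin{proof}
By induction on a formula $\varphi(x_1,\ldots,x_j)$ of rank at most $n-j$,
we show that $C_0\models\varphi(\bar b)$ if and only if
$C_1\models\varphi(\bar b')$. Equations are covered by (1), and Boolean
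connectives are immediate. Suppose that $\varphi$ is obtained by
quantifying $x_{j+1}$ in $\psi$. By induction, $f_{\bar b}$ maps the
solutions of $\psi(\bar b,x)$ onto those of $\psi(\bar b',x)$. The two
solution sets therefore have the same size.
\end{proof}

\section{Labelled hypergraph semirings}\label{sec:construction}

In Sections~\ref{sec:construction}--\ref{sec:comparison} we fix integers
$n\ge3$ and $d\ge2$, and a finite hypergraph $(V,\EE)$ with
$V=\bigcup\EE\ne\varnothing$ such that
\begin{equation}\label{eq:sparse}
 |E|\ge(3^n+n)d\quad(E\in\EE),\qquad
 |E\cap F|<d\quad(E,F\in\EE,\ E\ne F).
\end{equation}

\subsection{Histories and cells}

Let $\UU$ be the set of all subsets of edges, including $\varnothing$. For
$U\in\UU$, put $U^*=U$ if $|U|<d$. Otherwise let $U^*$ be the unique edge
containing $U$.

A \emph{history} is a sequence $\tau=(U_1,\ldots,U_j)$ in $\UU$ with
$0\le j\le n$. It is \emph{full} if $j=n$. If it is not full, $\tau U$
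denotes its extension by $U$. Two vertices belong to the same
\emph{$\tau$-class} if they lie in exactly the same sets among
$U_1,U_1^*,\ldots,U_j,U_j^*$. A vertex is \emph{live} at $\tau$ if its
$\tau$-class has at least $d$ elements. Put
\[
 O_\tau=V\setminus(U_1^*\cup\cdots\cup U_j^*).
\]
If this set is nonempty, it is a $\tau$-class.

An edge $E$ is \emph{active} at $\tau$ if it is one of the sets $U_i^*$. It
is then a union of $\tau$-classes, and its \emph{cells} at $\tau$ are those
of these classes that have at least $d$ elements. An inactive edge has just
one cell, the set of all its live vertices. A set $U$ \emph{splits} a cell
$K$ if both $K\cap U$ and $K\setminus U$ are nonempty.

\begin{lemma}\label{lem:cells}
Let $\tau$ be a history and $E$ an edge.
\begin{enumerate}[$(1)$]
\item If $\tau$ is not full and $U\in\UU$, each $\tau$-class is a union of
at most three $\tau U$-classes. A vertex live at $\tau U$ is live at $\tau$.
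\item If $E$ is inactive, then $|E\cap O_\tau|\ge3^nd$. The class of any
live vertex outside $O_\tau$ is contained in an active edge.
\item The cells of $E$ partition its live vertices, and each has at least
$d$ elements. Live vertices of $E$ in the same class lie in the same cell.
\item If $U\subseteq E$ is an entry of $\tau$, then $U$ splits no cell of
$E$ at $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
The new classes in (1) are obtained by intersecting the old ones with $U$,
$U^*\setminus U$ and $V\setminus U^*$. For (2), an inactive edge meets each
$U_i^*$ in fewer than $d$ vertices, so \eqref{eq:sparse} gives the bound. A
class other than $O_\tau$ lies in some $U_i^*$, and this set is an edge if
the class has at least $d$ elements. Part (3) follows from (2) and the
definitions. In (4), $U$ is a union of classes. If $|U|<d$, it has no live
vertex. Otherwise $E=U^*$ is active, and its cells are classes.
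\end{proof}

\subsection{Labellings}

Let $\varepsilon\in\{0,1\}$. A \emph{labelling} of an edge $E$ with
\emph{parity} $\varepsilon$ assigns a set $\beta(\tau,v)$, called a label,
to each history $\tau$ and each $v\in E$ live at $\tau$, so that:
\begin{enumerate}
\item[(L1)] $\beta(\tau,v)\subseteq\{E\}$ if $\tau$ is full, and
$\beta(\tau,v)\subseteq\UU$ otherwise;
\item[(L2)] labels at the empty history have size congruent to
$\varepsilon$ modulo $2$, and, whenever $v$ is live at $\tau U$,
\[
 |\beta(\tau U,v)|\text{ is odd}\iff U\in\beta(\tau,v);
\]
\item[(L3)] $\beta(\tau,\cdot)$ is constant on each cell of $E$ at $\tau$.
\end{enumerate}
Conditions (L1) and (L2) concern one vertex at a time. We speak of
\emph{even} and \emph{odd} labellings. Each edge $E$ has the even labelling
$o_E$ in which all labels are empty.

Let $\pi=(U_1,\ldots,U_n)$ be full, let $\pi_j$ be its prefix of length $j$,
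and let $\beta$ be a labelling of $E$. With $U_{n+1}=E$, define the
\emph{twist} $\beta^\pi$ by
\begin{equation}\label{eq:twist}
 \beta^\pi(\pi_j,v)=\beta(\pi_j,v)\sd\{U_{j+1}\}\qquad(0\le j\le n),
\end{equation}
where $\sd$ is symmetric difference. Labels at all other histories are
unchanged. Conditions (L1) and (L3) are preserved. The two sides of the
equivalence in (L2) change their truth values under the same condition,
namely that $\tau U$ is a prefix of $\pi$. Thus $\beta^\pi$ is a labelling
of $E$ of the opposite parity, and $(\beta^\pi)^\pi=\beta$.

The \emph{atom} of $\beta$ over $v$ is the pair $\beta_v$ consisting of $v$
and the function $\beta(\cdot,v)$. Labellings of different edges may share
atoms. For $U\subseteq E$ put $\beta|U=\{\beta_v:v\in U\}$, and call
$\beta|E$ a \emph{block} over $E$, of the same parity as $\beta$.

\subsection{The two algebras}

For $U\subseteq E$, let $\partial_U\beta$ be the restriction of $\beta$ to
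the pairs $(\tau,v)$ such that $v\in U$ lies in a cell of $E$ at $\tau$
that $U$ splits. Define
\[
 [\beta,U]=
 \begin{cases}
 (U,\ \partial_U\beta,\ +),&|E\setminus U|\ge d,\\
 (E\setminus U,\ \partial_{E\setminus U}\beta,\ -),&|E\setminus U|<d.
 \end{cases}
\]
The three entries are the \emph{support}, the \emph{data} and the
\emph{sign}. A set $R\subseteq E$ with $|R|<d$ splits every cell that it
meets. For such a set, $\partial_R\beta$ and $\beta|R$ determine each other
without reference to $E$.

\begin{lemma}\label{lem:exchange}
Let $\beta$ and $\gamma$ be labellings of $E$ and $F$ with parity
$\varepsilon$, and let $U\subseteq E$ and $W\subseteq F$. Then
$[\beta,U]=[\gamma,W]$ if and only if
$Y=\beta|U\uplus\gamma|(F\setminus W)$ is a block of parity $\varepsilon$.
\end{lemma}

\begin{proof}
Suppose that $[\beta,U]=[\gamma,W]$. If the support has fewer than $d$
elements, then $Y$ is $\gamma|F$ for sign $+$ and $\beta|E$ for sign $-$.
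Otherwise the sign is $+$, so $U=W$, and $E=F$ by \eqref{eq:sparse}. In this
case $\beta$ and $\gamma$ have equal labels on every cell split by $U$.
Using $\beta$ on $U$ and $\gamma$ on $E\setminus U$ therefore gives a
labelling, whose block is $Y$.

Conversely, let $Y$ be the block of a labelling $\delta$ of an edge $G$.
Then $\delta|U=\beta|U$. If $|U|<d$, this gives $[\beta,U]=[\delta,U]$ at
once. If $|U|\ge d$, then $G=E$, and the same equality holds because
$\beta$ and $\delta$ agree on all cells split by $U$. Similarly,
$\delta|R=\gamma|R$ for $R=G\setminus U=F\setminus W$. If $|R|<d$, this
gives $[\delta,U]=[\gamma,W]$. If $|R|\ge d$, then $G=F$ and $U=W$, and the
equality again follows from agreement on the split cells.
\end{proof}

Let $B_\varepsilon$ consist of all $[\beta,U]$ with $\beta$ of parity
$\varepsilon$ and $U\ne\varnothing$, together with an element $0$, to which
we give empty support and empty data. Addition is flat. A \emph{product
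triple} is a triple
\[
 \bigl([\beta,U],\ [\beta,W],\ [\beta,U\cup W]\bigr),
\]
where $U$ and $W$ are disjoint nonempty subsets of the edge labelled by
$\beta$. We put $xy=z$ if $(x,y,z)$ is a product triple, and $xy=0$ if there
is no such $z$. The next two sections show, for each parity, that $z$ is
unique and that $B_\varepsilon$ is an ai-semiring.

\section{Transversals of the odd blocks}\label{sec:odd}

\begin{theorem}\label{thm:odd}
The multiplication of $B_1$ is well defined, all its squares are $0$, and
$B_1\in\mathcal N$.
\end{theorem}

In this section all labellings and blocks are odd, and $X$ is the set of
their atoms. We shall prove that the blocks form a closed family on $X$.
The first lemma is where odd parity is used.

\begin{lemma}\label{lem:selector}
Let $E$ be an edge and let $L\subseteq E$ with $|L|\ge3^nd$. There is a set
$Z(E,L)\subseteq X$ of atoms over vertices of $L$ that meets each block over
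$E$ exactly once and meets no block over another edge.
\end{lemma}

\begin{proof}
Fix linear orders on $V$ and on its power set. Given a labelling $\beta$ of
$E$, we construct histories $\tau_j$ of length $j$ and sets
$L=L_0\supseteq\cdots\supseteq L_n$ such that $L_j$ lies in one
$\tau_j$-class and $|L_j|\ge3^{n-j}d$. By Lemma~\ref{lem:cells}(3), the
vertices of $L_j$ then have a common label $\lambda_j$ at $\tau_j$. We also
ensure that $|\lambda_j|$ is odd.

All this holds for $j=0$. For $j<n$, the set $\lambda_j$ is nonempty. Let
$U$ be its least member and put $\tau_{j+1}=\tau_jU$. The
$\tau_{j+1}$-classes divide $L_j$ into at most three parts, and we let
$L_{j+1}$ be the first part of largest size. Then $|\lambda_{j+1}|$ is odd
by (L2). At the end, let $v$ be the least vertex of $L_n$, and say that
$\beta$ \emph{selects} $\beta_v$. Let $Z(E,L)$ be the set of all atoms
selected by labellings of $E$.

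Suppose that $\beta$ selects $\beta_v$ and that $\gamma$ is a labelling of
$E$ with $\gamma_v=\beta_v$. Since $v$ belongs to every $L_j$, induction on
$j$ shows that the construction for $\gamma$ produces the same $\tau_j$,
$L_j$ and $\lambda_j$. Hence $\gamma$ selects $\gamma_v$. So the only atom of
$Z(E,L)$ in a block over $E$ is the one selected by its own labelling.

Finally, $\lambda_n=\{E\}$ by (L1). An atom with this label at a full
history cannot occur in a block over another edge.
\end{proof}

Step~1 below is the counting argument of \cite[Lemma~4.2]{YS} and
\cite[Lemma~3.1]{WYW}, with the sets $Z(E,L)$ in place of private vertices.

\begin{lemma}\label{lem:oddclosed}
The family of odd blocks is closed.
\end{lemma}

\begin{proof}
Let $M$ be a finite multiset over $X$ meeting every transversal exactly once.

\smallskip\noindent
\textbf{Step 1.} The vertices underlying $M$.
For any choice of sets $L_E\subseteq E$ with $|L_E|\ge3^nd$, the disjoint
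union of the sets $Z(E,L_E)$ is a transversal. Hence
\[
 \sum_{E\in\EE}|M\cap Z(E,L_E)|=1.
\]
Changing one $L_E$ at a time shows that no summand depends on the choices.
Thus there is an edge $E_0$ whose summand is always $1$, while the others
are always $0$.

For $v\in V$, the atoms over $v$ together with the sets $Z(E,E)$ for
$v\notin E$ also form a transversal. It follows that $M$ has no atom over
$v$ if $v\notin E_0$, and exactly one, say $\alpha_v$, if $v\in E_0$. Write
$\alpha(\tau,v)$ for its labels. We must show that $\alpha$ is an odd
labelling of $E_0$. Condition (L2) holds because each $\alpha_v$ comes from
an odd labelling.

\smallskip\noindent
\textbf{Step 2.} Transversals that compare labels.
Fix a history $\tau$, a set $\lambda$, and distinct live vertices $v,w$ in
the same $\tau$-class. All labels in this step are taken at $\tau$. Let
$T(\lambda,v,w)$ consist of the atoms over $v$ with label $\lambda$, the
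atoms over $w$ with label different from $\lambda$, and the following atoms
for each edge $E$:
\begin{enumerate}[(a)]
\item if $v,w\notin E$, all of $Z(E,E)$;
\item if $v\in E$ and $w\notin E$, the atoms of $Z(E,E\cap O_\tau)$ with
label different from $\lambda$;
\item if $v\notin E$ and $w\in E$, the atoms of $Z(E,E\cap O_\tau)$ with
label $\lambda$.
\end{enumerate}
In (b) and (c), the edge $E$ is not a union of classes. It is therefore
inactive, and $Z(E,E\cap O_\tau)$ is defined by Lemma~\ref{lem:cells}(2).

We check that $T(\lambda,v,w)$ meets each block over $E$ exactly once. If
$v,w\in E$, these vertices lie in one cell and have the same label, so
exactly one of their atoms is taken. Case (a) is clear. In case (b), all
live vertices of $E$ have the same label. If it is $\lambda$, only the atom
over $v$ is taken. Otherwise only the atom in $Z(E,E\cap O_\tau)$ is taken.
Case (c) is symmetric. Thus $T(\lambda,v,w)$ is a transversal.

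\smallskip\noindent
\textbf{Step 3.} The labels of $M$.
Let $v\in E_0$ be live at $\tau$, and put $\lambda=\alpha(\tau,v)$. If
$w\in E_0$ is another vertex in the class of $v$, then
$\alpha(\tau,w)=\lambda$, since otherwise $T(\lambda,v,w)$ would contain
both $\alpha_v$ and $\alpha_w$. This proves (L3) at $\tau$ if $E_0$ is
active.

Suppose that $E_0$ is inactive. We have just shown that the vertices of
$E_0\cap O_\tau$ have a common label $\mu$. Let $v\notin O_\tau$. Its class
has at least $d$ elements and lies in an active edge, so by
\eqref{eq:sparse} it contains a vertex $w\notin E_0$. By Step~1, $M$ has an
atom in $Z(E_0,E_0\cap O_\tau)$. This atom has label $\mu$ and differs from
$\alpha_v$. If $\mu\ne\lambda$, both atoms lie in $T(\lambda,v,w)$, a
contradiction. Hence (L3) holds in this case too.

It remains to check (L1) at a full history. Suppose that the common label
on a cell $K$ of $E_0$ is nonempty. It is then $\{F\}$ for some edge $F$.
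Each $\alpha_v$ with $v\in K$ must come from a labelling of $F$, so
$K\subseteq E_0\cap F$. Since $|K|\ge d$, we have $F=E_0$. Thus $M$ is a
block.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Let $\beta,\gamma$ be labellings of $E,F$, and let $U\subseteq E$ and
$W\subseteq F$. A transversal meets $\gamma|(F\setminus W)$ exactly when it
misses $\gamma|W$. Hence $\langle\beta|U\rangle=\langle\gamma|W\rangle$ if
and only if $\beta|U\uplus\gamma|(F\setminus W)$ meets every transversal
exactly once. By Lemmas~\ref{lem:oddclosed} and~\ref{lem:exchange}, this is
equivalent to $[\beta,U]=[\gamma,W]$. The map
$[\beta,U]\mapsto\langle\beta|U\rangle$, $0\mapsto0$ is therefore a
bijection from $B_1$ onto the semiring of Lemma~\ref{lem:closed}. Under it,
product triples correspond exactly to nonzero products.
\end{proof}

\section{Comparison of the two parities}\label{sec:comparison}

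\begin{theorem}\label{thm:compare}
The multiplication of $B_0$ is well defined, and $B_0$ is a commutative flat
semiring in which all squares are $0$. Its subsemirings with at most $n$
generators embed in $B_1$. The semirings $B_0$ and $B_1$ satisfy the same
counting sentences of rank at most $n$.
\end{theorem}

\begin{proof}
For a full history $\pi=(U_1,\ldots,U_n)$, let $B_\varepsilon^\pi$ consist of
the elements of $B_\varepsilon$ whose data include no label at $\pi$. Thus
$0\in B_\varepsilon^\pi$, and, for a labelling $\beta$ of $E$ with parity
$\varepsilon$,
\begin{equation}\label{eq:unsplit}
 [\beta,U]\in B_\varepsilon^\pi\iff
 U\text{ splits no cell of }E\text{ at }\pi.
\end{equation}
Define $\theta_\pi\colon B_0^\pi\to B_1^\pi$ by $\theta_\pi(0)=0$ and
$\theta_\pi[\beta,U]=[\beta^\pi,U]$. In \eqref{eq:twist}, only the change at
$\pi$ itself depends on the edge, and no label at $\pi$ occurs in the data.
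So $\theta_\pi$ is well defined. It preserves supports, and the same formula
defines its inverse.

Let $x\in B_\varepsilon$ have support $U_j$. By Lemma~\ref{lem:cells}(4),
its data include no label at $\pi_j,\ldots,\pi_n$. Consequently
\begin{equation}\label{eq:prefix}
 x\in B_\varepsilon^\pi,\quad\text{and for $\varepsilon=0$ the image
 $\theta_\pi(x)$ depends only on $x$ and }\pi_j.
\end{equation}
In particular, any $n$ elements of $B_0$ lie in a common $B_0^\pi$.

If $(x,y,z)$ is a product triple with $x,y\in B_\varepsilon^\pi$, then
$z\in B_\varepsilon^\pi$ by \eqref{eq:unsplit}. Twisting the labelling that
witnesses the triple shows that $\theta_\pi$ and its inverse carry product
triples to product triples. By Theorem~\ref{thm:odd}, the third entry of a
product triple in $B_0$ is therefore determined by the first two. Moreover,
$B_0^\pi$ and $B_1^\pi$ are subalgebras, and $\theta_\pi$ is an isomorphism
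between them. This proves the embedding assertion. Since $n\ge3$, the
algebra $B_0$ inherits the laws of commutative ai-semirings from $B_1$. Its
squares are $0$ because each $\theta_\pi$ fixes $0$.

For $\bar b=(b_1,\ldots,b_j)\in B_0^j$ with $j\le n$, choose a full history
$\pi$ that begins with the supports of $b_1,\ldots,b_j$, and put
\[
 \bar b'=(\theta_\pi(b_1),\ldots,\theta_\pi(b_j)).
\]
By \eqref{eq:prefix}, the $i$th entry of $\bar b'$ depends only on
$b_1,\ldots,b_i$. The tuples $\bar b$ and $\bar b'$ satisfy the same
equations, because $\theta_\pi$ is an isomorphism. For $j<n$, let
$f_{\bar b}(c)$ be the last entry of $(\bar b,c)'$. On the elements with a
fixed support $U$, this map agrees with a single $\theta_\pi$ for which
$U_{j+1}=U$. It therefore maps them bijectively onto the elements of $B_1$
with support $U$. Thus $f_{\bar b}$ is a bijection, and
Lemma~\ref{lem:game} applies.
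\end{proof}

\section{Hypergraphs that reproduce runs of automata}\label{sec:hypergraph}

An \emph{automaton} over an alphabet consists of a finite set of states, an
initial state, and a transformation of the states for each letter. An
\emph{ordering} of a finite set of letters is a word that uses each of them
exactly once.

We first need a variant of Tutte's recursive construction~\cite{Descartes}.
For $|I|=2$ it expresses the known existence of unsatisfiable linear
formulas in conjunctive normal form~\cite{PSZ}.

\begin{lemma}\label{lem:partial}
Let $I$ be a finite nonempty set and let $k\ge0$. There are a finite set $T$
and a family $\Phi$ of partial maps from $T$ to $I$, each with a domain of
size $k$, such that the domains of distinct members share at most one point
and every map $T\to I$ extends a member of $\Phi$.
\end{lemma}

\begin{proof}
For $k=0$ take $T=\varnothing$ and the empty map. Given $(T,\Phi)$ for $k$,
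take a new point $y_\varphi$ for each $\varphi\in\Phi$, and a separate copy
$T_g$ of $T$ for each map $g\colon\Phi\to I$. For each pair $(g,\varphi)$,
extend the copy of $\varphi$ on $T_g$ by $y_\varphi\mapsto g(\varphi)$.

Two of the new domains with the same $g$ meet only in $T_g$, and in at most
one point. Two with different $g$ can share only their added point. A total
map on the new set determines $g$ by its values at the points $y_\varphi$.
On $T_g$ it extends the copy of some $\varphi$, so it extends the member
indexed by $(g,\varphi)$.
\end{proof}

The point of the next lemma is that $d$ does not depend on $k$.

\begin{lemma}\label{lem:hypergraph}
Let $m,k\ge1$ and put $d=m^3+2m^2+1$. There are a finite hypergraph
$(V,\EE)$ and an ordering $q$ of $V$ such that
\begin{enumerate}[$(1)$]
\item $V=\bigcup\EE$ and $V\notin\EE$;
\item every edge has at least $k$ vertices, and distinct edges share fewer
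than $d$ vertices;
\item in every automaton over $V$ with at most $m$ states, some ordering of
some edge leads from the initial state to the same state as $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I$ be the set of nonempty subintervals of $\{1,\ldots,m\}$, and take
$(T,\Phi)$ from Lemma~\ref{lem:partial}. Put $t=|T|+m^2$, and choose a prime
$\ell\ge t$ so large that
\begin{equation}\label{eq:prime}
 \ell^{\,m^2+1}\ge(mt\ell+1)^{m^2}.
\end{equation}
Let $q$ be a word of $mt\ell$ distinct letters, and let $V$ be their set.
Cut $q$ into $t\ell$ consecutive \emph{windows} of length $m$, indexed in
any way by $\{1,\ldots,t\}\times\mathbb F_\ell$. A member of $I$ specifies a
nonempty factor of each window.

By \eqref{eq:prime}, we can assign distinct polynomials $P_R$ over
$\mathbb F_\ell$, of degree at most $m^2$, to the sets $R\subseteq V$ with
$|R|\le m^2$. At most $m^2$ of the $t$ windows $(i,P_R(i))$ meet $R$. Choose
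a set $T_R$ of $|T|$ of these windows that avoid $R$, and identify it
with $T$. For $R\ne R'$ we have $|T_R\cap T_{R'}|\le m^2$. For each $R$ and
each $\varphi\in\Phi$, let the edge $E(R,\varphi)$ consist of $R$ and the
letters of the factors specified by $\varphi$ in the $k$ windows of its
domain in $T_R$.

Every letter lies in some $R$, and an edge meets at most
$m^2+k\le t<t\ell$ windows. This proves (1). Each edge has at least $k$
letters. For distinct pairs $(R,\varphi)$ and $(R',\varphi')$, the two
domains share at most $m^2$ windows. Every common letter of the two edges
lies in one of these windows or in $R\cup R'$, so there are at most
$m^3+2m^2$ such letters. This proves (2).

For (3), consider the run of the automaton on $q$. A \emph{loop} is a
nonempty factor before and after which the run is in the same state. Cut
$q$ at the first visit to each noninitial state. This gives at most $m$
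pieces. Delete loops within each piece until fewer than $m$ of its letters
remain. The resulting word $r$ leads to the same state as $q$, and its run
visits every state visited by $q$. Its set $R$ of letters has size at
most $m^2$.

Each window of $q$ contains a loop, since it has $m$ letters. Choosing one
in every window of $T_R$ defines a map $T_R\to I$, which extends some
$\varphi\in\Phi$. Insert each of the $k$ loops specified by $\varphi$ into
$r$, at a place where the run of $r$ is in the state at which that loop
begins. The final state is unchanged, and the resulting word is an ordering
of $E(R,\varphi)$.
\end{proof}

\section{An identity separating the even semiring}\label{sec:separation}

If a term $q$ always takes the value of one of the terms $u_i$ in an
ai-semiring, then $q\le u_1+\cdots+u_r$ holds there. For an arbitrary
addition, we obtain a substitute from the familiar behaviour of
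transformations of least rank.

\begin{lemma}\label{lem:absorb}
Let $A$ be a finite algebra and let $q,u_1,\ldots,u_r$ be terms. Suppose
that, under every assignment in $A$, the value of $q$ equals the value of
some $u_i$. Then every ai-semiring in $\Var(A)$ satisfies
$q\le u_1+\cdots+u_r$.
\end{lemma}

\begin{proof}
For a sequence $w=(w_1,\ldots,w_s)$ of terms from
$\{q,u_1,\ldots,u_r\}$, put
\[
 \sigma_w(z)=(\cdots((z+w_1)+w_2)\cdots)+w_s,
\]
where $z$ is a new variable. An assignment $\alpha$ of the other variables
in $A$ turns $\sigma_w$ into a map $w_\alpha\colon A\to A$. Its \emph{rank}
is the size of its image. Concatenation of sequences corresponds to
composition of maps, so extending a sequence at either end cannot increase
the rank.

For each of the finitely many $\alpha$, choose a sequence over
$\{u_1,\ldots,u_r\}$ whose map has the least rank among all such sequences.
Let $f$ be the concatenation of the chosen sequences and of
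$(u_1,\ldots,u_r)$. Then $f_\alpha$ has this least rank for every $\alpha$.
Let $h$ be the sequence consisting of $q$ followed by $f$.

Fix $\alpha$, and let $J$ be the image of $f_\alpha$. Since $h$ ends with
$f$, we have $h_\alpha(J)\subseteq J$. The set $h_\alpha(J)$ is the image of
$(fh)_\alpha$, and this map is unchanged if the entry $q$ is replaced by a
suitable $u_i$. Minimality gives $|h_\alpha(J)|\ge|J|$, so $h_\alpha$
permutes $J$. For $e=|A|!$ it follows that $(fh^e)_\alpha=f_\alpha$.

Thus $A$ satisfies $\sigma_{fh^e}(u_1)\approx\sigma_f(u_1)$. In an
ai-semiring this identity reduces to
$u_1+\cdots+u_r+q\approx u_1+\cdots+u_r$.
\end{proof}

An assignment $\alpha$ of variables in $A$ defines an automaton
$\mathcal A_\alpha$ with $|A|+1$ states, namely the elements of $A$ and a
new initial state. The letter $x$ takes the initial state to $\alpha(x)$,
and takes $b\in A$ to $b\cdot\alpha(x)$. By our bracketing convention, the
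state reached by a nonempty word is its value in $A$.

\begin{proposition}\label{prop:separation}
For every finite algebra $A$ and every $n\ge3$, there are $d\ge2$ and a
hypergraph as in Section~\ref{sec:construction} for which
$B_0\notin\Var(A)$.
\end{proposition}

\begin{proof}
Put $m=|A|+1$, $d=m^3+2m^2+1$ and $k=(3^n+n)d$. The hypergraph of
Lemma~\ref{lem:hypergraph} satisfies \eqref{eq:sparse}. Regard its vertices
as variables, and let $u$ be the sum of all orderings of all edges.
Lemma~\ref{lem:hypergraph}(3), applied to $\mathcal A_\alpha$, shows that
under any assignment $\alpha$ in $A$ the word $q$ has the value of a summand
of $u$. By Lemma~\ref{lem:absorb}, every ai-semiring in $\Var(A)$ satisfies
$q\le u$.

By Theorem~\ref{thm:compare}, $B_0$ is a commutative ai-semiring. Assign to
each $v\in V$ the element $[o_E,\{v\}]$, where $v\in E$. Since $d\ge2$, this
element does not depend on $E$. Every ordering of an edge $E$ has the value
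\[
 p=[o_E,E]=(\varnothing,\varnothing,-),
\]
so $u$ has value $p\ne0$. An equality $[\beta,U]=p$ forces $U$ to be the
whole edge. Hence $p$ is the first entry of no product triple, and $px=0$
for all $x$. As $V$ properly contains an edge, $q$ has value $0$. Since
$p+0\ne p$, the inequality $q\le u$ fails in $B_0$.
\end{proof}

\section{Proof of the main theorem}\label{sec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $n\ge3$. Form $B_0$ and $B_1$ from the hypergraph of
Proposition~\ref{prop:separation}, so that (2) holds.
Theorem~\ref{thm:odd} gives (1), and Theorem~\ref{thm:compare} gives (3)
and (4). By the same theorems, both algebras are finite commutative flat
semirings in which all squares are $0$. A product of more than
$|B_\varepsilon|$ elements of $B_\varepsilon$ repeats a factor and so
equals $0$. Thus both multiplicative reducts are nilpotent.
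\end{proof}

\section{Further consequences and limits}\label{sec:further}

\subsection{Semirings in the variety of an arbitrary finite algebra}

Let $\operatorname{Rel}_m$ be the ai-semiring of all binary relations on an
$m$-element set, under union and composition from left to right.

\begin{corollary}\label{cor:transfer}
If $A$ is a finite algebra and $m=|A|+1$, then every ai-semiring in
$\Var(A)$ belongs to $\Var(\operatorname{Rel}_m)$.
\end{corollary}

\begin{proof}
Suppose that $q\le u_1+\cdots+u_r$ holds in $\operatorname{Rel}_m$, where
$q$ and the $u_i$ are words. Given an assignment $\alpha$ in $A$, interpret
each variable as the graph of its transformation in $\mathcal A_\alpha$. The
inequality shows that some $u_i$ leads from the initial state to the same
state as $q$. Now apply Lemma~\ref{lem:absorb}.
\end{proof}

Thus the restriction to ai-semirings can be removed from any interval
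theorem of this kind. Indeed, let $\mathcal V$ be an ai-semiring variety. If
a finitely based variety lies between $\mathcal V$ and $\Var(A)$, then its
ai-semirings form a finitely based variety between $\mathcal V$ and
$\Var(\operatorname{Rel}_m)$.

\subsection{Minimality of the lower endpoint}

A transversal of a polynomial $u$ is a subset of $\cont(u)$ that accounts
for exactly one occurrence in each word of $u$. By
\cite[Proposition~5.5]{JRZ}, two polynomials are equal in $S_7$ if and only
if they have the same variables and the same transversals. The first half
of the next proof is closely related to the analysis of the subvarieties of
$\Var(S_7)$ in~\cite{GJRZ}.

\begin{proposition}\label{prop:lower}
Every proper subvariety $\mathcal V$ of $\mathcal N$ is contained in a
finitely based variety generated by a finite ai-semiring.
\end{proposition}

\begin{proof}
The semiring $S_7$ satisfies $x+y^2\approx x^2y^2$. Hence in each member of
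$\mathcal N$ all squares equal one element $0$, which absorbs both
operations. If a variable $x$ of a polynomial $u$ lies in no transversal of
$u$, then $u\approx ux^2$ holds in $S_7$, and so $u\approx0$ holds in
$\mathcal N$.

Let $q\le u$ hold in $\mathcal V$ and fail in $\mathcal N$. The transversals
$Z_1,\ldots,Z_k$ of $u$ must then cover $\cont(u)$. Replace each
$x\in\cont(u)$ by the product of the $y_i$ with $x\in Z_i$, and each other
variable by $y_1^2$. Every word of $u$ becomes $w=y_1\cdots y_k$, up to
order. Since $q\le u$ fails in $S_7$, the word $q$ becomes a word $q'$ in
which some $y_i$ does not occur exactly once. This variable lies in no
transversal of $w+q'$. Therefore $w\approx w+q'\approx0$ holds in
$\mathcal V$.

It follows that $\mathcal V$ lies in the finitely based variety
$\mathcal C_k$ of commutative ai-semirings satisfying
$z\le y_1\cdots y_k$. Its free algebras arise from the free commutative
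ai-semirings by identifying all polynomials that have a word of length at
least $k$. Thus an inequality $r\le s$, with $r$ a word, fails in
$\mathcal C_k$ exactly when all words of $s$ are shorter than $k$ and none
is a rearrangement of $r$. If $r$ has length at least $k$, the failure
persists when all variables are identified. Otherwise it persists when all
variables outside $r$ are replaced by one new variable. So $\mathcal C_k$ is
generated by its free algebra on $k$ generators, which is finite.
\end{proof}

\subsection{Transitive closure and the membership problem}

Let $S_{53}$ be $\{0,1,2\}$ with maximum as addition and with
$(i,j)\mapsto\min(i+j,2)$ as multiplication. Let $D_2$ be the two-element
lattice. Yue, Ren and Gao~\cite{YRG} showed that
$\mathcal D=\Var(S_{53}\times D_2)$ is generated by the four-element
semiring $S_{(4,545)}$ and contains $S_7$. They also gave an infinite basis
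for it, and \eqref{eq:extend} below is a variant of their inequalities.

\begin{proposition}\label{prop:tc}
Membership in $\mathcal D$ is defined by one sentence of first-order logic
with transitive closure. For finite algebras it is decidable in polynomial
time.
\end{proposition}

\begin{proof}
All words in this proof are commutative. An inequality $q\le u$ holds in
$\mathcal D$ if and only if
\begin{enumerate}[(a)]
\item some word of $u$ uses only variables of $q$;
\item $\cont(q)\subseteq\cont(u)$, and whenever $xy$ divides $q$, where
possibly $x=y$, one of $xy,x^2,y^2$ divides a word of $u$.
\end{enumerate}
Indeed, (a) is the usual criterion for $D_2$. Condition (b) is necessary in
$S_{53}$, as one sees by giving the value $1$ to one or two variables and
$0$ to the rest. It is sufficient because the value of a word in $S_{53}$ is
attained on a divisor of length at most two.

For a commutative ai-semiring $B$ and $t,x\in B$, put
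\begin{align*}
 I_t&=\{b\in B: b\le t\text{ or }bc\le t\text{ for some }c\in B\},\\
 Y_{t,x}&=\{y\in B:\{xy,x^2,y^2\}\cap I_t\ne\varnothing\}.
\end{align*}
We claim that $B\in\mathcal D$ if and only if $B$ satisfies $x\le x^2$ and
the following condition:
\begin{equation}\label{eq:test}
 \text{if $x\in I_t$ and $w\le t$ is a product of members of $Y_{t,x}$,
 then $wx\le t$.}
\end{equation}
By (a) and (b), $\mathcal D$ satisfies $x\le x^2$ and all the inequalities
\begin{equation}\label{eq:extend}
 y_1\cdots y_rx\le y_1\cdots y_r+xz_0+\sum_{i=1}^r s_iz_i,
 \qquad s_i\in\{xy_i,x^2,y_i^2\},
\end{equation}
where any $z_i$ may be omitted. These imply \eqref{eq:test}.

Conversely, assume the two conditions, and let $q\le u$ satisfy (a) and (b).
Fix an assignment in $B$, and let $t$ be the value of $u$. By (a) and
$x\le x^2$, some nonempty squarefree divisor of $q$ has value at most $t$.
Suppose that a word $w$ has value at most $t$ and that $wx$ divides $q$.
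Identifying variables with their values, we see from (b) that $x\in I_t$ and
that every letter of $w$ lies in $Y_{t,x}$. So $wx\le t$ by \eqref{eq:test}.
Adding one letter at a time gives $q\le t$, which proves the claim.

An element is a product of members of $Y_{t,x}$ exactly when it can be
reached from $Y_{t,x}$ along the arcs $b\to by$ with $y\in Y_{t,x}$.
Everything else in the criterion is first order. Both assertions follow.
\end{proof}

The sentences in Theorem~\ref{thm:main} have no access to an auxiliary order
or arithmetic on the underlying set. We have therefore not proved that
membership lies outside the circuit class $\mathrm{AC}^0$ for every variety
in Corollary~\ref{cor:main}, and we leave this question open.

\section{Signatures with constants}\label{sec:constants}

For an ai-semiring $C$, let $C^\bot$ be its extension by a new element
$\bot$ that is an additive identity and a multiplicative zero. For flat $C$,
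let $C^1$ be its extension by a new multiplicative identity, with addition
kept flat. Let $K$ be one of the algebras
\[
 (S_7,1),\qquad(S_7^\bot,\bot),\qquad(S_7^\bot,\bot,1),
\]
in which the displayed elements are named by constants. Write $\widehat C$
for $C^1$, $C^\bot$ or $(C^1)^\bot$, respectively, with the new elements
named. By \cite[Lemmas~10.1 and~10.2]{YS}, if $C\in\Var(S_7)$ is flat and
all its squares are $0$, then $\widehat C\in\Var(K)$.

\begin{theorem}\label{thm:constants}
Let $A$ be any finite algebra in the signature of $K$, and let $\mathcal W$
be a variety with $\Var(K)\subseteq\mathcal W\subseteq\Var(A)$. Then
$\mathcal W$ has infinite axiomatic rank, and no counting sentence defines
membership in $\mathcal W$ among finite algebras.
\end{theorem}

\begin{proof}
Given $n\ge3$, construct $B_0$ and $B_1$ for the binary reduct of $A$. The
quoted result gives $\widehat B_1\in\mathcal W$. The binary reduct of
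$\widehat B_0$ contains $B_0$, which fails an identity of $A$, so
$\widehat B_0\notin\mathcal W$.

Give the adjoined elements empty support, add them to every
$B_\varepsilon^\pi$, and let every $\theta_\pi$ fix them. The maps
$\theta_\pi$ remain isomorphisms between subalgebras, now preserving the
constants, and \eqref{eq:prefix} still holds. The proof of
Theorem~\ref{thm:compare} therefore shows that the subalgebras of
$\widehat B_0$ with at most $n$ generators embed in $\widehat B_1$, and that
the two algebras agree on counting sentences of rank at most $n$. Both
conclusions follow as in Corollary~\ref{cor:main}.
\end{proof}

\end{document}
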